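\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Laplace neighbourhoods of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Kock showed that the Laplace operator of a Riemannian manifold is a second
difference, taken on a certain small neighbourhood of the diagonal. We prove
the corresponding theorem for every power $\Delta^k$, on every Riemannian
manifold. The neighbourhood required is symmetric and conformally invariant,
and it carries all Riemannian invariants of weight $2k$. It admits exactly one
scaling along geodesics which turns $\Delta^k$ into a difference of order $2k$.
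This is the scaling by arc length precisely when $k=1$, or $k=2$ and the
manifold is Ricci-flat, or the manifold is flat.

\section*{Introduction}

In synthetic differential geometry, a manifold $M$ comes with neighbour
relations $\sim_1,\sim_2,\ldots$, and a differential operator of order $m$,
evaluated at $x$, sees a function only on the monad $\M_m(x)$ of points
$z\sim_m x$; see \cite{SGM}. Let $M$ be Riemannian, of dimension $n\geq 2$, and
let $g(x,z)$ be the square of the distance. Kock \cite{K1} found a relation
$\sim_L$, lying between $\sim_1$ and $\sim_2$, such that
\begin{equation}\label{kock}
f(z)-2f(x)+f(z')=\frac1n\,\Delta f(x)\,g(x,z)\qquad(z\sim_L x),
\end{equation}
where $z'$ is the reflection of $z$ in $x$. Thus the harmonic functions are
those which are affine on each $L$-monad. He also characterized conformal
diffeomorphisms by means of $\sim_L$. The sequel \cite{K2} describes $\sim_L$
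through the exponential map, and treats harmonic maps and semi-conformal
submersions. As far as we know, the theory has remained at order two.

We extend it to all orders. Write $z\sim_L^k x$ when the homogeneous harmonic
polynomials of degree $k+1$ on $T_xM$ vanish at $\log_x z$. Our main result,
Theorem \ref{main}, says that these points form exactly the support of
$\Delta^k$ at $x$, whatever the curvature, and that
\begin{equation}\label{formula}
\sum_{j=-k}^{k}(-1)^{k+j}\binom{2k}{k+j}f(j*z)
=\frac{1\cdot3\cdots(2k-1)}{n(n+2)\cdots(n+2k-2)}\,
\Delta^kf(x)\,g(x,z)^k
\end{equation}
for all $z\sim_L^k x$. Here $(s,z)\mapsto s*z$ is an action of the scalars which
moves $z$ along the geodesic from $x$. There is one and only one such action
for which (\ref{formula}) holds, and Proposition \ref{explicit} gives it in
closed form. For $k=1$ we recover (\ref{kock}). For general $k$, the solutions
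of $\Delta^kf=0$ are the functions for which $f(s*z)$ has degree $<2k$ in $s$.

One would first hope for (\ref{formula}) with $s*z=\exp_x(s\log_xz)$. On $\RR^n$
this is true, and is an infinitesimal form of Pizzetti's formula for spherical
means (see \cite{CLR} for that formula and for recent Euclidean mean value
theorems). In general it is false, and Theorem \ref{rigid} determines, for each
$k$, the manifolds on which it holds. On a curved manifold, spherical means
are governed by the powers of the flat Laplacian in normal coordinates, and
these differ from the $\Delta^k$ by curvature terms \cite{GW}, \cite{KS}. The
point of Theorem \ref{main} is that these terms never enlarge the support, and
can all be absorbed in the parametrization of the geodesics.

\medskip

Section 1 contains the algebra, and Section 2 the main theorem. Section 3
extends Kock's theorems on conformal and semi-conformal maps to all orders.
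Section 4 concerns scaling by arc length. In Section 5 we show that the same
neighbourhoods serve for all natural operators, and we decide which linear
differential operators admit a formula like (\ref{formula}).

\section{Preliminaries}

We speak of schemes as if they were sets, as in \cite[\S1]{K2}, and $R$ denotes
the line. So an infinitesimal set is given by an ideal of smooth functions, a
function on it is an element of the quotient ring, and an equation asserted for
all its points is an equation in that ring. The proofs are carried out in these
rings. All questions are local.

By \emph{normal coordinates} at $x$ we mean the coordinates of $\log_xz$ in an
orthonormal basis of $T_xM$, where $\log_x$ is the local inverse of $\exp_x$.
A function then has a Taylor series in $A=\RR[[z_1,\ldots,z_n]]$. Let $\m$ be the
maximal ideal of $A$, or of a quotient of $A$, and put
\[
q=\sum z_i^2,\qquad E=\sum z_i\partial_i,\qquad \Delta_0=\sum\partial_i^2 .
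\]
In normal coordinates $g(x,z)=q(z)$. Let $H_b$ be the space of homogeneous
polynomials of degree $b$ killed by $\Delta_0$. Recall \cite[Ch.~5]{ABR} that the
polynomial ring is the direct sum of the spaces $q^aH_b$, that the $H_b$ are
mutually orthogonal on the unit sphere, and that
\begin{equation}\label{lap}
\Delta_0(q^ap)=2a(2a+2b+n-2)\,q^{a-1}p\qquad(p\in H_b).
\end{equation}
For $F\in A$ and $k\geq0$, put
\[
[F]_k=\frac{\Delta_0^kF(0)}{2^kk!},\qquad \gamma_k=n(n+2)\cdots(n+2k-2),\qquad
\gamma_0=1 .
\]
By (\ref{lap}), $[F]_k$ is $\gamma_k$ times the mean, over the unit sphere, of the
part of $F$ of degree $2k$. In particular
\begin{equation}\label{euler}
[EF]_k=2k[F]_k,\qquad [qF]_{k+1}=(n+2k)[F]_k .
\end{equation}
From $\Delta_0^{k+1}(z_iF)=z_i\Delta_0^{k+1}F+2(k+1)\Delta_0^k\partial_iF$ we get,
for any vector field $V$ with coefficients in $A$,
\begin{equation}\label{parts}
[\dv V]_k=[z\cdot V]_{k+1},
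\end{equation}
where $\dv$ and the dot product are the Euclidean ones.

Let $I_k\subseteq A$ be the ideal generated by $H_{k+1}$. Put $B_k=A/I_k$, and let
$D_L^k(n)\subseteq R^n$ be the corresponding infinitesimal set. The following
description is known: $I_k$ is the apolar ideal of $q^k$, see
\cite[Theorem 3.8]{Fl}. We include a proof.

\begin{lemma}\label{ideal}
For $f\in A$, the following are equivalent:

1) $f\in I_k$;

2) the component of $f$ in $q^aH_b$ is zero whenever $a+b\leq k$;

3) $[f\varphi]_k=0$ for all $\varphi\in A$;

4) $\partial^\alpha\Delta_0^jf(0)=0$ whenever $|\alpha|+j\leq k$.
\end{lemma}

\noindent{\bf Proof.} By (\ref{lap}), $\Delta_0^j$ maps $q^aH_b$ bijectively onto
$q^{a-j}H_b$ if $j\leq a$, and to $0$ otherwise. So 4) says that the component in
$q^aH_b$ vanishes if $2(a-j)+b+j\leq k$ for some $j\leq a$. The left side is least
for $j=a$, so 4) is equivalent to 2).

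By orthogonality on the sphere, the form $[f\varphi]_k$ pairs $q^aH_b$ perfectly
with $q^{k-a-b}H_b$ when $a+b\leq k$, and vanishes on all other pairs of
components. So 2) is equivalent to 3). Condition 3) therefore defines an ideal
containing $H_{k+1}$, and 1) implies 3).

Let $p\in H_b$, $b\geq1$. Since $bp=\sum z_i\partial_ip$, we have
$H_b\subseteq(H_{b-1})$. The polynomials $p_i=z_ip-q\,\partial_ip/(n+2b-2)$ belong
to $H_{b+1}$, and
\[
\sum z_ip_i=\frac{n+b-2}{n+2b-2}\,qp .
\]
Thus $qH_b\subseteq(H_{b+1})$, which is also clear for $b=0$. Hence
$q^aH_b\subseteq(H_{a+b})\subseteq I_k$ for $a+b>k$. This covers all components of
degree $>2k$, so $\m^{2k+1}\subseteq I_k$, and 2) implies 1).

\medskip

So $I_0=\m$, the $I_k$ decrease, and $\m^{2k+1}\subseteq I_k\subseteq\m^{k+1}$.
Counting the components in 2) gives
\[
\dim B_k=\binom{n+k}{n}+\binom{n+k-1}{n},
\]
as against $\binom{n+2k}{n}$ for the functions on $\M_{2k}(x)$. The top degree
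part of $B_k$ is $\RR q^k$. Moreover, \emph{every non-zero ideal of $B_k$ contains
$q^k$}: if $f\neq0$ has lowest term of degree $d$, then by 3) there is a
homogeneous $\varphi$ of degree $2k-d$ such that $f\varphi$ is a non-zero multiple
of $q^k$.

Now we bring in the metric. In normal coordinates at $x$, put
$\theta=\sqrt{\det(g_{ij})}$, so that
$\Delta f=\theta^{-1}\sum\partial_i(\theta g^{ij}\partial_jf)$. We have
$g_{ij}\equiv\delta_{ij}$ modulo $\m^2$, whence $\Delta f(0)=\Delta_0f(0)$. Gauss's
lemma reads
\begin{equation}\label{gauss}
\sum_j g_{ij}z_j=z_i=\sum_j g^{ij}z_j .
\end{equation}
Apply (\ref{parts}) to
$V_i=\theta\sum_jg^{ij}(\varphi\,\partial_jf-f\,\partial_j\varphi)$. By
(\ref{gauss}), the result is
\begin{equation}\label{green}
[\theta(\varphi\Delta f-f\Delta\varphi)]_k=[\theta(\varphi Ef-fE\varphi)]_{k+1}.
\end{equation}
This is why curvature does not affect the support:

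\begin{prop}\label{lower}
For any Riemannian metric, in normal coordinates, $\Delta$ maps $I_{k+1}$ into
$I_k$. So does every vector field.
\end{prop}

\noindent{\bf Proof.} Let $f\in I_{k+1}$. Then $Ef\in I_{k+1}$, the ideal being
homogeneous, so the right side of (\ref{green}) is zero. Since also $f\in I_k$, we
are left with $[\theta\varphi\Delta f]_k=0$ for all $\varphi$. As $\theta$ is
invertible, $\Delta f\in I_k$. The second assertion follows from
$\partial_iH_{k+2}\subseteq H_{k+1}$ and the Leibniz rule.

\medskip

Let $S\subseteq R^n$ be an infinitesimal set at $0$. A \emph{scaling} of $S$ is a
map $R\times S\to S$ of the form
\[
s*z=\sigma(s,z)\,z,\qquad\text{where }\sigma(s,0)=s,
\]
such that $1*z=z$ and $s*(t*z)=(st)*z$. The next result classifies scalings. The
use of duality to produce gradings on Gorenstein algebras is familiar in
commutative algebra, cf.\ \cite{ER}.

\begin{prop}\label{scalings}
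Let $S$ be given by a homogeneous ideal, with function ring $B$ of top degree
$m\geq1$. Assume that the part of degree $m$ is spanned by an element $\omega$
which lies in every non-zero ideal of $B$. Then for any scaling and any $f\in B$,
the function $f(s*z)$ is a polynomial in $s$, of the form
\[
f(s*z)=s^m\,\ell(f)\,\omega(z)+\text{terms of lower degree in }s .
\]
This defines a bijection between the scalings of $S$ and the linear maps
$\ell:B\to\RR$ with $\ell(1)=0$ and $\ell(\omega)=1$.
\end{prop}

\noindent{\bf Proof.} Consider a derivation $X=aE$ of $B$, with $a\in B$ and
$a(0)=1$. Since $(X-d)\m^d\subseteq\m^{d+1}$, it is diagonalizable, and its
eigenspaces $B^0,\ldots,B^m$ satisfy $\m^d=B^d\oplus\m^{d+1}$. They form a grading
of the algebra $B$.

Given a scaling, put $T_sf=f(s*z)$. The derivative of $T_s$ at $s=1$ is such a
derivation $X$, with $a=\partial_s\sigma(1,z)$. Each $T_s$ commutes with $X$, and
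acts as $s^d$ on $\m^d/\m^{d+1}$. Hence $T_s=s^d$ on $B^d$, and $X$ determines the
scaling.

Conversely, given $X$, the rule $T_s=s^d$ on $B^d$ defines algebra endomorphisms
with $T_1=\mathrm{id}$, $T_{st}=T_sT_t$, and derivative $X$ at $s=1$. We have
$T_s=\pi_s(X)$, where $\pi_s$ is the interpolation polynomial with $\pi_s(d)=s^d$
for $0\leq d\leq m$. From $X(bz_i)=(Xb+ab)z_i$ it follows that
$T_sz_i=\sigma z_i$, where $\sigma=\pi_s(X+a)1$ is independent of $i$ and has
constant term $\pi_s(1)=s$. So scalings correspond bijectively to derivations
$X$ of this form.

The coefficient of $s^m$ in $T_sf$ is the component of $f$ in $B^m=\RR\omega$.
Thus $\ell(1)=0$, and $\ell$ is characterized by $\ell(\omega)=1$ together with
\begin{equation}\label{eigen}
\ell(aEf)=m\,\ell(f)\qquad(f\in B).
\end{equation}
It remains to solve (\ref{eigen}) for $aE$, given $\ell$ with $\ell(1)=0$,
$\ell(\omega)=1$. The form $\ell(f\varphi)$ is non-degenerate, since its radical is
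an ideal not containing $\omega$. The map $E:B\to B$ has image $\m$ and kernel
$\RR$. So $m\ell=\mu\circ E$ for some linear $\mu:B\to\RR$, and
$\mu(f)=\ell(af)$ for some $a$. This $a$ solves (\ref{eigen}), and $f=\omega$ gives
$a(0)=1$. If $a'$ is another solution, $\ell$ vanishes on the ideal $(a-a')\m$,
which is therefore zero. Hence $aE=a'E$.

\section{Laplacian neighbours of higher order}

\begin{defn}
We call $z$ a \emph{Laplacian neighbour of order $k$} of $x$, and write
$z\sim_L^kx$, if $z\sim_{2k}x$ and every homogeneous harmonic polynomial of degree
$k+1$ on $T_xM$ vanishes at $\log_xz$. The set of these $z$ is denoted
$\M_L^k(x)$.
\end{defn}

Normal coordinates identify $\M_L^k(x)$ with $D_L^k(n)$. We have
$\M_k(x)\subseteq\M_L^k(x)\subseteq\M_{2k}(x)$. Since $H_2$ is spanned by the
$z_i^2-z_j^2$ and the $z_iz_j$ with $i\neq j$, the relation $\sim_L^1$ is the
relation $\sim_L$ of \cite{K1}.

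As a subscheme of $M\times M$, the relation $\sim_L^k$ is given by the ideal $J_k$
of those $F$ for which each $F(x,-)$ vanishes on $\M_L^k(x)$. An orthonormal frame
$e_1,\ldots,e_n$ on an open set $U$ gives normal coordinates depending smoothly on
$x\in U$, and identifies the part of this subscheme over $U$ with
$U\times D_L^k(n)$.

Let $\F_k$ consist of the linear differential operators $P$ such that, for every
$x$, the value $Pf(x)$ depends only on the restriction of $f$ to $\M_L^k(x)$. Over
$U$, these are the smooth families of linear forms on $B_k$. Thus
\begin{equation}\label{dual}
F\in J_k\iff \bigl(P\,F(x,-)\bigr)(x)=0\text{ for all }P\in\F_k\text{ and all }x .
\end{equation}
By Lemma \ref{ideal}, $\F_1$ consists of the operators $b\Delta+V+c$, with $b,c$
functions and $V$ a vector field.

\begin{prop}\label{operators}
Locally, $\F_k$ is spanned by the composites of $k$ operators from $\F_1$. It has
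a basis, over the functions, chosen among the $e^\alpha\Delta^j$ with
$|\alpha|+j\leq k$.
\end{prop}

\noindent{\bf Proof.} By Proposition \ref{lower}, a composite of $k$ operators
from $\F_1$ maps $I_k$ into $I_0=\m$, so belongs to $\F_k$. The
$e^\alpha\Delta^j=e_1^{\alpha_1}\cdots e_n^{\alpha_n}\Delta^j$ in question are such
composites. By Lemma \ref{ideal}, we can choose a basis of the dual of $B_k$
among the forms $\partial^\alpha\Delta_0^j|_0$ with $|\alpha|+j\leq k$. These forms
are homogeneous, and at each $x$, the operator $e^\alpha\Delta^j$ equals
$\partial^\alpha\Delta_0^j|_0$ plus terms of lower order. So the corresponding
$e^\alpha\Delta^j$ are linearly independent at each $x$, and they are a basis by
dimension count.

\medskip

The symmetry of $\sim_L$ was conjectured in \cite{K1} and announced in \cite{K2}.
We obtain it for all $k$ from the self-adjointness of $\Delta$. The second
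assertion below explains the notation $\sim_L^k$. (For polynomials, the relation
between the apolar algebra of $f$ and those of its powers is studied in
\cite{FJM}.)

\begin{prop}\label{relations}
The relation $\sim_L^k$ is symmetric. If $y\sim_L^kx$ and $z\sim_L^ly$, then
$z\sim_L^{k+l}x$, and $\sim_L^{k+l}$ is the smallest subscheme of $M\times M$ with
this property.
\end{prop}

\noindent{\bf Proof.} The formal adjoint $P\mapsto P^*$, for the Riemannian
volume, preserves $\F_1$. So it preserves $\F_k$, by Proposition \ref{operators}.
Let $K_P$ be the distribution on $M\times M$ given by
$K_P(G)=\int(P\,G(x,-))(x)\,d\mathrm{vol}(x)$. By (\ref{dual}), $F\in J_k$ if and
only if $K_P(FG)=0$ for all $P\in\F_k$ and all test functions $G$. Interchanging
the factors of $M\times M$ takes $K_P$ to $K_{P^*}$, as one checks on the products
$u(x)v(z)$, which span a dense subspace. Hence it preserves $J_k$.

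Let $F$ be a function on $M\times M$. On the set of triples $(x,y,z)$ with
$z\sim_L^ly$, the function $F(x,z)$ has, in a basis of $B_l$, the coefficients
$(Q\,F(x,-))(y)$, where $Q$ runs through the dual local basis of $\F_l$. These all
vanish for $y\sim_L^kx$ if and only if $(PQ\,F(x,-))(x)=0$ for all $P\in\F_k$ and
$Q\in\F_l$. By Proposition \ref{operators}, the $PQ$ span $\F_{k+l}$. So the
condition says that $F\in J_{k+l}$.

\medskip

Scalings of $\M_L^k(x)$ are defined through normal coordinates; they have the form
$s*z=\exp_x(\sigma(s,z)\log_xz)$. The one with $\sigma=s$ is \emph{scaling by arc
length}.

\begin{thm}\label{main}
Let $M$ be any Riemannian manifold of dimension $n\geq2$, let $x\in M$, and let
$k\geq1$. Let $P=\Delta^k$; more generally, let $P$ be any operator in $\F_k$ with
the principal symbol of $\Delta^k$ and with $P1=0$.

1) $\M_L^k(x)$ is the smallest infinitesimal set at $x$ such that $Pf(x)$ depends
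only on the restriction of $f$ to it.

2) There is exactly one scaling of $\M_L^k(x)$ such that, for all $f$ and all
$z\sim_L^kx$,
\[
\sum_{j=-k}^{k}(-1)^{k+j}\binom{2k}{k+j}f(j*z)
=\frac{1\cdot3\cdots(2k-1)}{\gamma_k}\,Pf(x)\,g(x,z)^k .
\]
It depends smoothly on $x$.

3) With this scaling, $Pf(x)=0$ if and only if $s\mapsto f(s*z)$ is a polynomial
of degree $<2k$ for every $z\sim_L^kx$.

4) Every scaling of $\M_L^k(x)$ arises in this way from some $P$ defined near $x$,
and it determines the form $f\mapsto Pf(x)$.
\end{thm}

\noindent{\bf Proof.} We have $\Delta^k\in\F_k$ by Proposition \ref{operators}.
So in all cases
\[
\ell(f)=\frac{Pf(x)}{2^kk!\,\gamma_k}
\]
is a linear form on $B_k$, with $\ell(1)=0$. Only the principal symbol contributes
to $\ell(q^k)$, so $\ell(q^k)=1$. If $\ell$ vanishes on an ideal $I\subseteq A$, the
image of $I$ in $B_k$ does not contain $q^k$, and so is zero. This proves 1).

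Apply Proposition \ref{scalings} with $B=B_k$, $m=2k$, $\omega=q^k$. It gives
exactly one scaling for which the coefficient of $s^{2k}$ in $f(s*z)$ is
$\ell(f)q^k$. For any scaling, the sum in 2) is $(2k)!$ times this coefficient,
being the $2k$-th difference of a polynomial of degree $\leq2k$. Since
$(2k)!/(2^kk!)=1\cdot3\cdots(2k-1)$, we get the formula in 2), the uniqueness, and
3). If we require $a$ to have no term of degree $2k$, it is the unique solution of
the linear system (\ref{eigen}), whose coefficients are smooth in $x$. So the
scaling is smooth in $x$.

For 4), note that the basis in Proposition \ref{operators} consists of $\Delta^k$,
the identity, and operators of order $<2k$ which kill constants. So every $\ell$
with $\ell(1)=0$, $\ell(q^k)=1$ comes from some $P$ as in the Theorem. Now use the
bijection of Proposition \ref{scalings}.

\medskip

The scaling for $\Delta^k$ can be written down. Let $u_0,u_1,\ldots\in A$ be
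Hadamard's coefficients at $x$, defined by $u_{-1}=0$, $u_0=\theta^{-1/2}$, and the
transport equations
\begin{equation}\label{transport}
Eu_j+\bigl(j+\tfrac12E\log\theta\bigr)u_j=\Delta u_{j-1},
\end{equation}
which for $j\geq1$ are uniquely solvable degree by degree. Put
\[
W=\theta\sum_{j=0}^k\frac{\gamma_{k-j}}{2^j\gamma_k}\,q^ju_j,\qquad
U=\sum_{d=0}^{2k-1}\frac{2k}{2k-d}\,W_d,
\]
where $W_d$ is the part of $W$ of degree $d$. Formula (\ref{weight}) below is a
version of the classical Hadamard--Riesz expansion, cf.\ \cite[Ch.~2]{BGP}; we
derive it from (\ref{green}).

\begin{prop}\label{explicit}
In normal coordinates, the scaling belonging to $\Delta^k$ is
\[
s*z=\lambda^{-1}(s\,\lambda(z)),\qquad\text{where }\lambda(z)=U(z)^{-1/(2k)}\,z .
\]
\end{prop}

\noindent{\bf Proof.} We first show that
\begin{equation}\label{weight}
\Delta^kf(x)=2^kk!\,[Wf]_k .
\end{equation}
By (\ref{euler}), $[Wf]_k$ equals
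$\Lambda_k(f):=\sum_{j=0}^k2^{-j}[\theta u_jf]_{k-j}$. For $j<k$ and $i=k-j$, we have
$[\theta u_jEf]_i=2i[\theta u_jf]_i-[fE(\theta u_j)]_i$. Together with (\ref{green})
and (\ref{transport}), this gives
\[
[\theta u_j\Delta f]_{i-1}
=[\theta f\Delta u_j]_{i-1}-2[\theta f\Delta u_{j-1}]_i+2k[\theta u_jf]_i .
\]
Multiply by $2^{-j}$ and sum over $j<k$. The first two terms on the right
telescope to $2^{1-k}[\theta f\Delta u_{k-1}]_0$, which is
$2k\cdot2^{-k}[\theta u_kf]_0$ by (\ref{transport}). Thus
$\Lambda_{k-1}(\Delta f)=2k\Lambda_k(f)$. Since $\Lambda_0(f)=f(0)$, (\ref{weight})
follows.

Taking $f=1$ shows that $W_{2k}=0$ in $B_k$. Hence $(2k-E)U=2kW$ in $B_k$. Put
$a=U/W$. Then $a(0)=1$, and
\[
[W\,aEf]_k=[UEf]_k=[f\,(2k-E)U]_k=2k[Wf]_k .
\]
So $a$ solves (\ref{eigen}). The coordinates $\lambda_i$ of $\lambda$ satisfy
\[
aE\lambda_i=a\lambda_i\,\frac{(2k-E)U}{2kU}=\lambda_i .
\]
They therefore lie in the eigenspace $B^1$, which means that
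$\lambda(s*z)=s\lambda(z)$. Finally $\lambda$ is a bijection of $D_L^k(n)$, because
$I_k$ is homogeneous and $U(0)=1$.

\section{Conformal maps}

For $k=1$, whether a diffeomorphism preserves $\M_L^k(x)$ depends only on its
differential \cite[\S3]{K1}. In general it depends on what the map does to the
null cone $g(x,-)=0$, up to order $k+1$.

\begin{lemma}\label{auto}
Let $\psi$ be a local diffeomorphism of $\RR^n$ fixing $0$, and let $k\geq1$. Then
$\psi^*I_k\subseteq I_k$ if and only if $\psi^*q$ belongs to the ideal
$K=(q)+\m^{k+2}$.
\end{lemma}

\noindent{\bf Proof.} Both ideals have finite codimension, so the two conditions
say that $\psi^*I_k=I_k$ and $\psi^*K=K$, respectively.

Either condition makes the linear part $C$ of $\psi$ conformal. For $K$, compare
terms of degree $2$. For $I_k$, note that for a complex vector $u$, the polynomial
$(u\cdot z)^{k+1}$ is harmonic if and only if $u\cdot u=0$, and that the part of
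$I_k$ of degree $k+1$ is $H_{k+1}$. So $C^T$ maps complex null vectors to null
vectors, whence $CC^T$ is scalar. Conformal linear maps preserve both ideals, so
we may assume that $C$ is the identity.

Then $\psi^*$ is unipotent on $A/\m^{2k+2}$. Its logarithm is a derivation, given
by a vector field $V$ vanishing at $0$, and $\psi^*$ and $V$ preserve the same
subspaces. Clearly $V$ preserves $K$ if and only if $Vq=2z\cdot V$ lies in $K$. On
the other hand, for $f\in I_k$ and $\varphi\in A$, (\ref{parts}) gives
\[
[\varphi\,Vf]_k=[\dv(\varphi fV)]_k=[\varphi f\;z\cdot V]_{k+1}.
\]
So $V$ preserves $I_k$ if and only if $(z\cdot V)I_k\subseteq I_{k+1}$.

It remains to find the annihilator of $I_k/I_{k+1}$ in $B_{k+1}$. For the
non-degenerate form $[f\varphi]_{k+1}$, the annihilator of an ideal is its
orthogonal complement. By (\ref{euler}), $I_k/I_{k+1}$ is the orthogonal complement
of $(q)$. So its annihilator is the image of $(q)+I_{k+1}$, and
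$(q)+I_{k+1}=K$ by Lemma \ref{ideal}.

\medskip

Let $(N,h)$ be another Riemannian manifold, of dimension $r\geq2$, and let
$\psi:M\to N$ be a submersion at $x$, with $y_0=\psi(x)$. For $y$ near $y_0$, let
$Q(y)$ be the minimum of $g(x,z)$ over the $z$ near $x$ with $\psi(z)=y$. This is a
smooth function of $y$.

\begin{thm}\label{conformal}
For $k\geq1$, the submersion $\psi$ maps $\M_L^k(x)$ into $\M_L^k(y_0)$ if and
only if there is a function $\kappa$ such that
\[
Q(y)=\kappa(y)\,h(y_0,y)\qquad\text{for all }y\sim_{k+1}y_0 .
\]
\end{thm}

For a diffeomorphism, the condition is that $h(\psi(x),\psi(z))$ be a multiple of
$g(x,z)$ on $\M_{k+1}(x)$. For $k=1$, it says that $\psi$ is semi-conformal at $x$,
and we recover \cite[Theorem 11]{K2}.

\medskip

\noindent{\bf Proof.} By the Morse lemma with parameters, there are coordinates
$(y,w)$ at $x$ in which $\psi(y,w)=y$ and $g(x,-)=Q(y)+|w|^2$. The minimum of $Q$
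at $y_0$ is non-degenerate, so there are coordinates $v$ at $y_0$ with $Q=|v|^2$.
In the coordinates $(v,w)$, the function $g(x,-)$ is the standard quadratic form.
By Lemma \ref{auto}, these coordinates identify $\M_L^k(x)$ with $D_L^k(n)$, although
they need not be normal.

By condition 4) of Lemma \ref{ideal}, a function of $v$ alone vanishes on
$D_L^k(n)$ if and only if it vanishes on $D_L^k(r)$. So $\psi$ maps $\M_L^k(x)$ into
$\M_L^k(y_0)$ if and only if the ideal $I_k$ formed in normal coordinates at $y_0$ is
contained in the one formed in the coordinates $v$. The two have the same
codimension, so this means that they are equal. By Lemma \ref{auto}, that happens
if and only if $|v|^2\in(h(y_0,-))+\m^{k+2}$.

\begin{coroll}
Let $k\geq1$. A smooth map $\psi:M\to N$ preserves the relation $\sim_L^k$ if and
only if, at each point, $d\psi\circ d\psi^T$ is a scalar (possibly zero). In
particular, $\sim_L^k$ depends only on the conformal class of the metric.
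\end{coroll}

\noindent{\bf Proof.} The argument with null vectors in Lemma \ref{auto} did not
use invertibility, and it proves necessity. Conversely, work in normal coordinates
at $x$ and $\psi(x)$, and let $C=d\psi_x$, with $CC^T$ scalar. If $p\in H_2$, then
$p\circ C\in H_2$, and $p\circ\psi-p\circ C\in\m^3\subseteq I_1$. So $\psi$ preserves
$\sim_L$. By Proposition \ref{relations} and induction, it preserves every
$\sim_L^k$.

\section{Scaling by arc length}

We now ask when (\ref{formula}) holds with $j*z=\exp_x(j\log_xz)$. Under scaling by
arc length, the coefficient of $s^{2k}$ in $f(s*z)$ is $[f]_kq^k/\gamma_k$. So the
question is whether
\begin{equation}\label{equal}
\Delta^kf(x)=\Delta_0^kf(0)\qquad\text{for all }f .
\end{equation}
Changing the neighbourhood would not help. If (\ref{formula}) holds with this
scaling on any set where $g(x,z)^k$ is not identically zero, then $\Delta^k$ kills,
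at $x$, the polynomials of degree $<2k$ in normal coordinates, and (\ref{equal})
follows.

For small $k$, the two sides of (\ref{equal}) can be compared by explicit
curvature formulas, as in \cite{GW}, \cite{KS}. A positivity argument handles every
$k$.

\begin{thm}\label{rigid}
The scaling belonging to $\Delta^k$ is scaling by arc length, at every point of
$M$, exactly in the following cases: $k=1$; $k=2$ and $M$ is Ricci-flat; $k\geq3$
and $M$ is flat.
\end{thm}

\noindent{\bf Proof.} Equation (\ref{equal}) is clear if $k=1$ or $M$ is flat.
Write $\Delta=\Delta_0+T+Y$, where
\[
Tf=\sum\partial_i\bigl((g^{ij}-\delta_{ij})\partial_jf\bigr),\qquad
Yf=\sum g^{ij}(\partial_i\log\theta)\,\partial_jf .
\]
Neither $T$ nor $Y$ lowers the order of vanishing at $0$. By (\ref{parts}) and
(\ref{gauss}), $\Delta_0^iTf(0)=0$ for all $i$ and $f$. We use the standard expansion
of the volume density \cite{Gr}: $\log\theta\equiv\rho$ modulo $\m^3$, and on a
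Ricci-flat manifold $\log\theta\equiv\tau$ modulo $\m^5$, where
\[
\rho(z)=-\tfrac16\Ric(z,z),\qquad
\tau(z)=-\tfrac1{180}\,\|\mathrm{Rm}(\cdot,z)z\|^2 ,
\]
and $\mathrm{Rm}$ is the curvature tensor at $x$.

If $M$ is Ricci-flat, then $Yf\in\m^3$, so
$\Delta^2f(x)=\Delta_0\Delta f(0)=\Delta_0^2f(0)$. This settles sufficiency.

Let $k\geq2$, and suppose $\rho\neq0$ at $x$. Take $f=q^{k-2}\rho$, of degree
$2k-2$, so that $\Delta_0^kf=0$. In the expansion of $\Delta^kf(0)$, only the terms
with exactly $k-1$ factors $\Delta_0$ survive, and therefore
\[
\Delta^kf(x)=\sum_{i=1}^{k-1}\Delta_0^i(\nabla\rho\cdot\nabla F_i)(0),\qquad
F_i=\Delta_0^{k-1-i}f,
\]
with Euclidean gradients. From
$\Delta_0(q^j\rho)=2j(2j+n+2)q^{j-1}\rho+q^j\Delta_0\rho$ and (\ref{lap}), we see that
$F_i=\alpha_iq^{i-1}\rho+\beta_i(\Delta_0\rho)q^i$, with $\alpha_i>0$ and
$\beta_i\geq0$. On the unit sphere,
\[
\nabla\rho\cdot\nabla F_i
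=\alpha_i\bigl(|\nabla\rho|^2+4(i-1)\rho^2\bigr)+4i\beta_i(\Delta_0\rho)\rho .
\]
The mean of $\rho$ is $\Delta_0\rho/(2n)$, so this expression has positive mean.
Thus $\Delta^kf(x)>0$, and (\ref{equal}) fails. So for $k\geq2$, equation
(\ref{equal}) at all points forces $M$ to be Ricci-flat.

Finally, let $k\geq3$, let $M$ be Ricci-flat, and suppose that the curvature at $x$
is non-zero. Then $\tau\leq0$ and $\tau\neq0$. By (\ref{gauss}), for $j\geq1$,
\[
\Delta q^j=c_jq^{j-1}+2jq^{j-1}E\log\theta
\equiv c_jq^{j-1}+8jq^{j-1}\tau\pmod{\m^{2j+3}},
\]
where $c_j=2j(2j+n-2)>0$. The numbers $t_j=\Delta^{j+2}(q^j)(0)$ therefore satisfy
$t_0=0$ and
\[
t_j=c_jt_{j-1}+8j\,\Delta_0^{j+1}(q^{j-1}\tau)(0).
\]
The last term is negative, so $t_j<0$ for all $j\geq1$. Hence (\ref{equal}) fails
for $f=q^{k-2}$.

\medskip

\noindent{\bf Example.} Let $k=2$, and let $M$ be an Einstein manifold with constant
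scalar curvature $c$. Then $\log\theta\equiv-cq/(6n)$ modulo $\m^4$, and
$u_1\equiv c/6$ modulo $\m^2$. So $U=1-cq/(3n(n+2))$, and Proposition \ref{explicit}
gives
\[
s*z=\exp_x\Bigl(\Bigl(s-\frac{c\,(s^3-s)}{12\,n(n+2)}\,g(x,z)\Bigr)\log_xz\Bigr).
\]
Formula (\ref{formula}) becomes
\[
f(2*z)-4f(z)+6f(x)-4f(z')+f((-2)*z)=\frac{3}{n(n+2)}\,\Delta^2f(x)\,g(x,z)^2 .
\]
The three inner points are those of (\ref{kock}). Curvature moves only the two
outer ones.

\section{Support of other operators}

By a \emph{Riemannian invariant of weight $w$} of a function $f$, we mean a quantity
given, in normal coordinates at $x$, by a fixed $O(n)$-invariant polynomial in the
derivatives $\partial^\alpha g_{ij}(0)$, $|\alpha|\geq2$, and $\partial^\beta f(0)$,
with $w$ differentiations altogether in each monomial. It need not be linear in
$f$. Examples are the complete contractions of covariant derivatives of $f$ and of
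the curvature, where $\nabla^bf$ has weight $b$ and $\nabla^a\mathrm{Rm}$ has weight
$a+2$. The method of normal coordinates and classical invariant theory is that of
\cite{ABP}.

\begin{thm}\label{natural}
The value at $x$ of any Riemannian invariant of weight $2k$ depends only on the
restriction of $f$ to $\M_L^k(x)$.
\end{thm}

\noindent{\bf Proof.} By Weyl's first fundamental theorem for $O(n)$ \cite{W}, the
invariant is a linear combination of complete contractions of products of tensors
$\partial^ag(0)$ and $\partial^bf(0)$, with total weight $2k$.

The tensor $\partial^ag(0)$, $a\geq2$, has $a+2$ indices, and its symmetrization over
any $a+1$ of them is zero. For let $G_{ij}$ be the part of $g_{ij}$ of degree $a$. By
(\ref{gauss}), $\sum_jG_{ij}z_j=0$. Differentiating $\sum G_{ij}z_iz_j=0$ then gives
$\sum(\partial_lG_{ij})z_iz_j=0$. These two identities cover the two kinds of index
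that can be left out.

Consider a factor $\partial^bf(0)$ in one of the contractions. Suppose $j$ pairs of
its indices are contracted with each other, and the remaining $i=b-2j$ with other
factors. The factor is symmetric in these $i$ indices. So, unless the contraction
vanishes for every $f$, a factor $\partial^ag(0)$ receives at most $a$ of them. A
factor $\partial^{b'}f(0)$ receives at most $b'$. Hence $i\leq2k-b$, that is,
$i+j\leq k$. Our factor therefore enters only through numbers
$\partial^\alpha\Delta_0^jf(0)$ with $|\alpha|+j\leq k$. By Lemma \ref{ideal}, these
depend only on $f$ modulo $I_k$.

\begin{coroll}
Let $P$ be a linear Riemannian invariant of weight $2k\geq2$ with the principal
symbol of $\Delta^k$. Then $\M_L^k(x)$ is exactly the support of $P$ at $x$, and
Theorem \ref{main} applies to $f\mapsto Pf-(P1)f$.
\end{coroll}

Indeed $P\in\F_k$, and the proof of part 1) of Theorem \ref{main} did not use
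$P1=0$. The Corollary covers the Paneitz operator and all the conformally covariant
powers of the Laplacian of Graham, Jenne, Mason and Sparling \cite{GJMS}, up to sign.

\medskip

To finish, let $P$ be an arbitrary linear differential operator on $M$, of order
exactly $m\geq1$ at $x$, with $P1(x)=0$. As in \cite[\S5]{K1}, its support $S$ at $x$
is the infinitesimal set given by the ideal
\[
I=\{f\in A\mid P(f\varphi)(x)=0\text{ for all }\varphi\in A\}.
\]
Choose a homogeneous polynomial $\omega$ of degree $m$ in the normal coordinates,
with $P\omega(x)=1$.

\begin{prop}
The support $S$ has a scaling such that, for all $f$ and all $z\in S$,
\[
\sum_{j=0}^m(-1)^{m-j}\binom mj f(j*z)=m!\,Pf(x)\,\omega(z),
\]
if and only if $S$ is stable under scaling by arc length. The scaling is then
unique.
\end{prop}

\noindent{\bf Proof.} Stability means that $I$ is homogeneous. If $S$ has any
scaling, differentiation at $s=1$ shows that $aE$ preserves $I$, for some invertible
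$a$. Then $E$ preserves $I$, so $I$ is homogeneous.

Conversely, let $I$ be homogeneous. In $B=A/I$ we have $\m^{m+1}=0$. By the definition
of $I$, the form $f\mapsto Pf(x)$ is injective on the annihilator of $\m$. So this
annihilator is $\m^m=\RR\omega$, and it lies in every non-zero ideal. Existence and
uniqueness now follow from Proposition \ref{scalings}.

\medskip

The condition can fail even for constant coefficients on $\RR^2$. For
$P=\partial_1^3+\partial_2^2$, the ideal $I$ contains $z_1^3-3z_2^2$ but not $z_2^2$.
Proposition \ref{operators} and Theorem \ref{natural} show that it never fails for
the natural operators with leading term a power of the Laplacian.

\end{document}
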